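\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\spn}{\mathrm{span}}

\title{Tiny Stars Need Many Cuts:\\ Lower and Upper Bounds for Weak Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{weak $\eps$-cutting} of $n$ hyperplanes in $\RR^d$ is a set of hyperplanes whose arrangement has no cell meeting more than $\eps n$ of the given ones. We show that, for every $d\geq 3$, a weak $\eps$-cutting may need $\Omega(\eps^{-2+1/\lceil d/2\rceil})$ hyperplanes. The hard instances have integer coefficients of $O(\log\eps^{-1})$ bits. For such inputs we prove the upper bounds $\tO(\eps^{-1})$ in the plane, $\tO(\eps^{-3/2})$ in $\RR^3$, and $d^{O(1)}\tO(\eps^{-2})$ in $\RR^d$. Thus, for these inputs, the exponent is exactly $1$ in the plane, is exactly $3/2$ in space, and tends to $2$ with the dimension.

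The construction also applies to the problem of halving many point sets by few planes in $\RR^3$. Its linear program has a polynomial integrality gap, and the problem is as hard to approximate as general hitting set.
\end{abstract}

\section{Introduction}

Cuttings \cite{CF90} are a standard way to divide a geometric problem into small pieces. Given $n$ hyperplanes in $\RR^d$, they split space into $O(\eps^{-d})$ simplices, each crossed by at most $\eps n$ of the hyperplanes. A simpler kind of partition is the arrangement of a few hyperplanes. It is described by the hyperplanes alone, and $t$ of them create up to $\Theta(t^d)$ cells. One might therefore hope that about $1/\eps$ hyperplanes always do the work of a cutting. We show that they do not.

\subsection{Problem I: Weak cuttings}

Let $L$ be a set of $n$ hyperplanes in $\RR^d$, and let $\eps\in(0,1/2]$. A set $R$ of hyperplanes is a \emph{weak $\eps$-cutting} of $L$ if every open cell of the arrangement of $R$ meets at most $\eps n$ hyperplanes of $L$. In the dual, $R$ is a weak $\eps$-net for corridors \cite{HZ22}. The problem is to determine how large $R$ must be in the worst case.

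\subsection{Problem II: Halving many point sets}

An instance of the \emph{halving problem} is a list of finite point sets in $\RR^d$. A solution is a set of hyperplanes whose arrangement has no cell containing more than half of any of these sets. Let $\opt$ be the size of the smallest solution.

Call a convex region \emph{bad} if it contains more than half of one of the sets. The \emph{halving LP} assigns nonnegative weights to hyperplanes, so that every bad region is met by weight at least one, and minimizes the total weight. Weak cuttings are the tool for rounding this LP.

\subsection{Background}

\paragraph{Weak cuttings and halving.}
Alon and Kalai \cite{AK95} proved that weak nets of hyperplanes exist, with size independent of $n$. Har-Peled and Zheng \cite{HZ22} gave the bound $O(\eps^{-d})$, and improved it to $O(\eps^{-3/2}\log^{3/2}\eps^{-1})$ in the plane. From this they obtained planar halving solutions of size $\tO(\opt^{3/2})$ in polynomial time. They asked whether the size of weak cuttings, and the approximation, can be improved. They also asked how weak cuttings relate to weak nets for convex sets. We know of no earlier polynomially superlinear lower bound for weak cuttings, in any dimension.

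\paragraph{Weak nets for convex sets.}
In the plane, Rubin \cite{Rub22} proved the bound $O(\eps^{-3/2-\gamma})$ for every $\gamma>0$, and He \cite{He26} removed the $\gamma$. Bhore, Browne and Zheng \cite{BBZ26} recently proved the lower bound $\Omega(\eps^{-3/2})$ in $\RR^3$, and a lower bound with exponent $\sqrt{d/2}+O(1)$ in $\RR^d$. Theirs is the closest earlier work. They lift the grid of Elekes \cite{Ele02} so that its lines become convex curves, and they charge each net point to a few of the lifted incidences. We use both ideas, and for $d=3$ we start from their lift $(x,y,x^2,xy)$.

\subsection{Our results}

Write $r=1/\eps$. A hyperplane is \emph{$b$-bit} if it has an equation with integer coefficients of absolute value at most $2^b$, where $b\geq1$. In the following table, $\tO$ hides factors polylogarithmic in $r$, $b$ and $d$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
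\begin{tabular}{c|c|c|c}
 & Upper bound \cite{HZ22} & Lower bound, $b=O(\log r)$ & Upper bound, $b$-bit input\\ \hline
$d=2$ & $\tO(r^{3/2})$ & $\Omega(r)$ (trivial) & $\tO(br)$, Theorem~\ref{thm:plane}\\
$d=3$ & $O(r^3)$ & $\Omega(r^{3/2})$, Theorem~\ref{thm:lower} & $\tO(r^{3/2}+br)$, Theorem~\ref{thm:space}\\
$d\geq4$ & $O(r^d)$ & $\Omega(r^{2-1/\lceil d/2\rceil})$, Theorem~\ref{thm:lower} & $d^{O(1)}\tO(br^2)$, Theorem~\ref{thm:quadratic}
\end{tabular}
\end{center}

\paragraph{A system of stars.}
All our lower bounds come from one construction (Theorem~\ref{thm:stars}). It consists of many stars, each with $k$ segments labeled $0,\ldots,k-1$. All the segments with a given label can be cut by few hyperplanes, yet no hyperplane meets more than $O(k)$ segments in total.

There is an obstacle here that does not arise for nets of points. A hyperplane that touches many convex bodies of the same size can be shifted slightly to cut all of them. We prevent this by placing every star near a point where $k$ input hyperplanes meet, and giving every star its own scale. We also use a lift of an $m$-dimensional grid that needs only $2m-1$ dimensions, whereas the lift of \cite{BBZ26} needs $\Theta(m^2)$.

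\paragraph{Upper bounds.}
For $b$-bit inputs, the slight shifts can be turned into a construction, unless the hyperplanes meeting a cell are concurrent. Concurrency is harmless in the plane. It costs $\tO(r^{3/2})$ in $\RR^3$, and about $r^2$ at most in any dimension. So the exponent for weak cuttings of such inputs stays bounded. This separates them from weak nets for convex sets, whose exponent is unbounded already for inputs with short coordinates \cite{BBZ26}.

\paragraph{Limits of halving.}
In $\RR^{2m-1}$ there are instances with LP value at most $\lambda$ and $\opt=\Omega(\lambda^{2-1/m})$ (Theorem~\ref{thm:gap}). Moreover, halving in $\RR^3$ simulates arbitrary hitting set instances, with only a constant loss in the approximation ratio (Theorem~\ref{thm:hard}).

\paragraph{What is not proved.}
The upper bounds depend on $b$. In particular, we do not improve the planar exponent $3/2$ for arbitrary real lines, nor the planar approximation algorithm of \cite{HZ22}.

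\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:stars} constructs the stars, and Section~\ref{sec:lower} derives the lower bounds. Section~\ref{sec:upper} proves the upper bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $[k]=\{0,\ldots,k-1\}$, and let $\log$ be the binary logarithm. We identify a hyperplane with an affine function $h$ defining it. We also view $h$ as a linear functional on $\RR^{d+1}$, with $h(1,x)=h(x)$. Hidden constants may depend on the dimension, except in Theorem~\ref{thm:quadratic}.

\subsection{The $\eps$-net theorem}

\begin{theorem}[\cite{HW87}]\label{thm:net}
Consider a finite multiset $X$ and a family of ranges of VC dimension $v$. For $\delta\in(0,1/2]$, there is a \emph{$\delta$-net} of size $O(v\delta^{-1}\log\delta^{-1})$, that is, a subset of $X$ meeting every range with at least $\delta|X|$ elements.
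\end{theorem}

Our ground sets consist of affine functions. The ranges $\{h: h(u)h(u')<0\}$, for $u,u'\in\RR^d$, have VC dimension $O(d)$. Ranges defined by a fixed semialgebraic condition with $O(1)$ real parameters have VC dimension $O(1)$. See \cite{Mat02}.

\subsection{Integer vectors have few scales}

\begin{lemma}\label{lem:scales}
Let $X\subset\ZZ^D$ be a finite set with entries of absolute value at most $\Phi\geq1$. Let $M=D\cdot D!\cdot\Phi^D$, and let $z$ be a linear functional on $\RR^D$.
\begin{itemize}
\item[(A)] There are at most $D$ numbers $\beta_i>0$ such that every nonzero value $|z(x)|$, $x\in X$, lies in some interval $[\beta_i,M\beta_i]$.
\item[(B)] There is a list of at most $D+1$ linear functionals with the following property. For every $\theta\geq0$, some $z'$ on the list vanishes on $X_\theta=\{x\in X:|z(x)|\leq\theta\}$, and $|z(x)-z'(x)|\leq M\theta$ for all $x\in X$.
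\end{itemize}
\end{lemma}
\begin{proof}
Complete any independent subset of $X$ to a basis using standard unit vectors. By Cramer's rule, every $x\in X$ has coordinates of absolute value at most $M/D$ in this basis.

(A) Sort $X$ by nondecreasing $|z(x)|$, and pick a basis of its span greedily. Each $x$ is a combination of the basis vectors that come no later than $x$. If the last of them is $x'$, then $|z(x')|\leq|z(x)|\leq M|z(x')|$.

(B) The spaces $W=\spn(X_\theta)$ form a chain, so there are at most $D+1$ of them. For each $W$, fix unit vectors that form a basis of a complement of $W$. Let $z'$ vanish on $W$ and agree with $z$ on these unit vectors. The bound follows by expanding $x$ in these unit vectors and a basis of $W$ taken from $X_\theta$.
\end{proof}

\section{A system of stars}\label{sec:stars}

Fix $m\geq2$, and let $d=2m-1$. For an integer $T\geq2$, put
\[
 k=T^{m-1}\qquad\text{and}\qquad N=k^2T.
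\]
An integer, or an integer vector, is \emph{small} if its entries have absolute value $k^{O(1)}$.

\subsection{The grid}

Write the points of $\RR^m$ as $(x,y)$, with $x\in\RR^{m-1}$. The \emph{label} of a point is the value of the linear function $s(x,y)=\sum_{i=1}^{m-1}T^{i-1}x_i$. Let $\pi$ be a prime with $k\leq\pi\leq2k$. For $t\in[k]$, let $a_t\in[\pi]^{m-1}$ be the vector $(t,t^2,\ldots,t^{m-1})$ reduced modulo $\pi$. The \emph{frames} are the $N$ affine functions
\[
 y-\langle a_t,x\rangle-\beta,\qquad t\in[k],\quad \beta\in[kT].
\]
Denote them by $\ell_1,\ldots,\ell_N$. Let $P$ be the set of points $(x,y)$, with $x\in[T]^{m-1}$, at which some frame vanishes. These points have $y\in[2mkT]$. Thus:
\begin{itemize}
\item[(F1)] For every $\sigma\in[k]$, each frame vanishes at exactly one point of $P$ with label $\sigma$. At most $2mkT$ points of $P$ have this label.
\item[(F2)] Two frames with the same $t$ differ by a nonzero constant. Any $m$ frames with distinct values of $t$ are linearly independent, since the determinant of their gradients is, up to sign, a nonzero Vandermonde determinant modulo $\pi$.
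\end{itemize}

\subsection{The lift}

Let $\Aff$ be the space of affine functions on $\RR^m$, and let $V=\Aff+s\cdot\Aff$. This space of polynomials has dimension $2m+1$. We use the coordinates given by the basis
\[
1,\ x_1,\ldots,x_{m-1},\ y,\ sx_1,\ldots,sx_{m-1},\ sy.
\]
The polynomials $s$, $s^2$, $\ell_j$ and $s\ell_j$ are small integer vectors. For a linear functional $z\in V^*$, define
\[
 J(z)=\{j: z(\ell_j)=z(s\ell_j)=0\}\qquad\text{and}\qquad \Delta(z)=z(1)z(s^2)-z(s)^2 .
\]

\begin{lemma}\label{lem:lift}
If $\Delta(z)\neq0$, then $|J(z)|\leq m-1$. If $z(1)\neq0$, then $|J(z)|\leq k$.
\end{lemma}
\begin{proof}
Let $A=\{f\in\Aff: z(f)=z(sf)=0\}$. In both cases $1\notin A$. By (F2), the frames in $A$ have distinct values of $t$, so there are at most $k$ of them. If $\Delta(z)\neq0$, the two conditions defining $A$ are independent already on $\spn(1,s)$. Then $\dim A=m-1$, and (F2) gives the first claim.
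\end{proof}

\subsection{A generic section}

For $w\in V^*$, let
\[
 o_j(w)=w(s\ell_j)\,\ell_j-w(\ell_j)\,s\ell_j .
\]
Fix a small integer $w$ such that $w(\ell_j)\neq0$ for all $j$, and such that every set of at most $2m+1$ of the vectors $o_j(w)$ has the largest rank it attains for any $w$. It suffices for $w$ to avoid the zeros of $k^{O(1)}$ nonzero polynomials of bounded degree. So such a $w$ exists in a grid of side $k^{O(1)}$, and exhaustive search finds it in polynomial time.

Let $U=\ker w$, a space of dimension $2m$. The nonzero vector $o_j=o_j(w)\in U$ is the \emph{apex} of the $j$th frame. The next lemma is an instance of Lov\'asz's theorem on generic sections of a family of flats \cite{Lov77}. We include a direct proof.

\begin{lemma}\label{lem:section}
For every $z\in V^*$, at most $2m$ real numbers $\mu$ satisfy $J(z-\mu w)\neq\emptyset$.
\end{lemma}
\begin{proof}
For each such $\mu$, choose an index $j\in J(z-\mu w)$ and write $\mu_j=\mu$. Distinct values of $\mu$ give distinct indices, as $w(\ell_j)\neq0$. We show that the chosen apexes are linearly independent in $U$.

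Otherwise, take a minimal dependency $\sum_{j\in I}c_jo_j=0$, with all $c_j\neq0$. Then $2\leq|I|\leq2m+1$. Fix $v\in V^*$. By the choice of $w$, the vectors $o_j(w+\tau v)$, $j\in I$, have rank $|I|-1$ for all $\tau$ near zero. So the dependency extends to one with smooth coefficients $c_j(\tau)$. Since $o_j(\cdot)$ is linear, differentiating at zero gives
\[
 \sum_{j\in I}c_j'(0)\,o_j+\sum_{j\in I}c_j\,o_j(v)=0 .
\]
Now apply $z$. It agrees with $\mu_jw$ on $\spn(\ell_j,s\ell_j)$. Hence $z(o_j)=0$, and $z(o_j(v))=\mu_jw(o_j(v))=-\mu_jv(o_j)$. We get $v(\sum_jc_j\mu_jo_j)=0$ for every $v$, so $\sum_jc_j\mu_jo_j=0$. A minimal dependency is unique up to scaling. Thus all the $\mu_j$, $j\in I$, are equal, a contradiction.
\end{proof}

\subsection{Hyperplanes through an apex}

The shape of a star is given by the set $Q\subset V$ of the $k+1$ polynomials
\[
 q_*=s^2+1\qquad\text{and}\qquad q_\sigma=4(s-\sigma)^2-1,\quad\sigma\in[k].
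\]
For each $j$, map them into $U$ by
\[
 \psi_j(q)=w(\ell_j)\,q-w(q)\,\ell_j .
\]
For $z\in V^*$, let $\|z\|_j=\max_{q\in Q}|z(\psi_j(q))|$. A label $\sigma$ is \emph{safe} for $(z,j)$ if $z(\psi_j(q_*))$ and $z(\psi_j(q_\sigma))$ have the same sign, and both have absolute value at least $\|z\|_j/(13k^2)$.

\begin{lemma}\label{lem:exact}
For every $z\in V^*$, there are at most $2m^2k$ pairs $(j,\sigma)$ such that $z(o_j)=0$, $\|z\|_j>0$, and $\sigma$ is not safe for $(z,j)$.
\end{lemma}
\begin{proof}
Suppose $z(o_j)=0$. Put $\mu=z(\ell_j)/w(\ell_j)$ and $\bar z=z-\mu w$. Then $\bar z$ vanishes on $\ell_j$ and $o_j$, so $j\in J(\bar z)$. Also,
\[
z(\psi_j(q))=w(\ell_j)\,\bar z(q).
\]
By Lemma~\ref{lem:section}, at most $2m$ values of $\mu$ occur. We show that each accounts for at most $mk$ pairs.

If $\Delta(\bar z)\neq0$, there are at most $m-1$ indices $j$, by Lemma~\ref{lem:lift}, and $k$ labels for each.

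If $\Delta(\bar z)=0$ and $\bar z(1)=0$, then $\bar z(s)=0$. So $\bar z(q_\sigma)=4\bar z(q_*)$, and all labels are safe when $\|z\|_j>0$.

Finally, let $\Delta(\bar z)=0$ and $\bar z(1)\neq0$. There are at most $k$ indices $j$, by Lemma~\ref{lem:lift}. With $\xi=\bar z(s)/\bar z(1)$, we have $\bar z(q)=\bar z(1)q(\xi)$, where $q$ is viewed as a polynomial in $s$. Every $q\in Q$ satisfies $|q(\xi)|\leq G$, where $G=4(|\xi|+k)^2+1$. Also $q_*(\xi)\geq G/(9k^2)$. If $|\xi-\sigma|\geq1$, then $|\xi|+k\leq3k|\xi-\sigma|$, and so
\[
 q_\sigma(\xi)\geq3(\xi-\sigma)^2\geq \frac{3G}{37k^2}\geq\frac{G}{13k^2}.
\]
Thus at most two labels are not safe, giving at most $2k\leq mk$ pairs.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:stars}
There is a constant $C=C(m)$ for which the following can be computed in time polynomial in $k$. There are sets $L_\sigma$, $\sigma\in[k]$, each of at most $2mkT$ hyperplanes in $\RR^{2m-1}$ that are $O(\log k)$-bit. There are also $N$ \emph{stars}, where the $j$th star has a rational \emph{center} $c_j$ and rational \emph{tips} $u_{j,\sigma}$, $\sigma\in[k]$. They satisfy:
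\begin{itemize}
\item[(A)] For all $j$ and $\sigma$, some hyperplane of $L_\sigma$ strictly separates $u_{j,\sigma}$ from the center and the other tips of the $j$th star.
\item[(B)] Every hyperplane meets at most $Ck$ of the $Nk$ closed segments $c_ju_{j,\sigma}$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose small integer vectors $v_1,\ldots,v_N\in U$, any $2m$ of which are independent. For example, use the moment curve with respect to a small integer basis of $U$. Choose a small integer $\phi\in V^*$ that is nonzero on all apexes. Negating apexes where needed, assume $\phi(o_j)\geq1$. Our affine space is $\{f\in U:\phi(f)=1\}$, of dimension $2m-1$. We give it coordinates using a small integer basis of $U$, all but one of whose vectors lie in $\ker\phi$.

Let $X$ consist of all the vectors $o_j$, $v_j$ and $\psi_j(q)$, $q\in Q$. Let $D=2m+1$, and let $M=k^{O(1)}$ be as in Lemma~\ref{lem:scales}. Put $K=100Mk^2$. Let $\Gamma$ be a small integer exceeding $(KM)^2$, as well as $2|\phi(f)|$ and $|f(p)|$ for all $f\in X$ and $p\in P$. The \emph{scale} of the $j$th star is $\omega_j=\Gamma^{-j}$. Define
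\[
 f_{j,q}=o_j+\omega_j\,\psi_j(q)+\omega_j^2\,v_j,\qquad q\in Q.
\]
Then $\phi(f_{j,q})>0$. The point $f_{j,q}/\phi(f_{j,q})$ is the center $c_j$ if $q=q_*$, and is the tip $u_{j,\sigma}$ if $q=q_\sigma$. The set $L_\sigma$ consists of the hyperplanes $\{f:f(p)=0\}$, for the points $p\in P$ with label $\sigma$. Its size is bounded by (F1), and its coefficients are small integers after clearing denominators.

\smallskip
(A) Let $p$ be the point with label $\sigma$ at which $\ell_j$ vanishes. Then
\[
 f_{j,q}(p)=\omega_j\bigl(w(\ell_j)\,q(\sigma)+\omega_j\,v_j(p)\bigr).
\]
Here $|w(\ell_j)|\geq1$ and $|\omega_jv_j(p)|<1$. Also $q(\sigma)=-1$ for $q=q_\sigma$, while $q(\sigma)\geq1$ for all other $q\in Q$. This proves (A).

\smallskip
(B) A hyperplane is the zero set of some $z\in V^*$ that is not identically zero on $U$. For each $j$, consider the three numbers
\[
 |z(o_j)|,\qquad \omega_j\|z\|_j,\qquad \omega_j^2|z(v_j)| .
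\]
Call $j$ \emph{exceptional} if $z(v_j)=0$, or if two of these numbers are nonzero and within a factor $K$ of each other. The former happens for fewer than $2m$ indices. In the latter case, Lemma~\ref{lem:scales}(A) shows that $\omega_j$ or $\omega_j^2$ is within a factor $KM$ of some ratio $\beta_i/\beta_{i'}$. As $\Gamma>(KM)^2$, this happens for at most $2D^2$ indices. So the exceptional stars have $O(k)$ segments in total.

Suppose $j$ is not exceptional. Then the largest of the three numbers exceeds $K$ times each of the others. If it is the first or the third, then $z$ has the same nonzero sign on all the $f_{j,q}$, and the hyperplane misses the star.

Otherwise, let $z'$ be given by Lemma~\ref{lem:scales}(B) for $\theta=|z(o_j)|\leq\omega_j\|z\|_j/K$. Then $z'(o_j)=0$, and $z'$ differs from $z$ by at most $M\|z\|_j/K$ on $X$. In particular, $\|z'\|_j\geq\|z\|_j/2>0$. For every $q\in Q$,
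\[
 \left|\frac{z(f_{j,q})}{\omega_j}-z'(\psi_j(q))\right|
 \leq\frac{(M+2)\|z\|_j}{K}\leq\frac{6M\|z'\|_j}{K}<\frac{\|z'\|_j}{13k^2}.
\]
Hence the hyperplane misses $c_ju_{j,\sigma}$ whenever $\sigma$ is safe for $(z',j)$. There are at most $D+1$ possibilities for $z'$. By Lemma~\ref{lem:exact}, they account for at most $(D+1)\cdot2m^2k$ segments.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $L=\bigcup_\sigma L_\sigma$, so that $|L|\leq2mk^2T$. By Theorem~\ref{thm:stars}(A), any $i$ segments of one star are crossed by at least $i$ distinct hyperplanes of $L$. By Theorem~\ref{thm:stars}(B) and averaging over the stars,
\begin{equation}\label{eq:avg}
 \text{for any $t$ hyperplanes, some star has at most } \frac{Ckt}{N}=\frac{Ct}{kT}\text{ segments that they meet.}
\end{equation}

\subsection{Weak cuttings}

\begin{theorem}\label{thm:lower}
Fix $d\geq3$. For every sufficiently small $\eps>0$, there is a set of $O(\log\eps^{-1})$-bit hyperplanes in $\RR^d$, all of whose weak $\eps$-cuttings have size $\Omega(\eps^{-2+1/\lceil d/2\rceil})$.
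\end{theorem}
\begin{proof}
First let $d=2m-1$. Take the largest $T$ with $3mT^m\leq1/\eps$, and recall that $kT=T^m$. Let $R$ be a set of at most $N/(4C)$ hyperplanes. By \eqref{eq:avg}, some star has at least $3k/4$ segments that avoid $R$. They share an endpoint, so they lie in one open cell of the arrangement of $R$. The number of hyperplanes of $L$ meeting this cell is at least
\[
 \frac{3k}{4}\geq\frac{3|L|}{8mkT}>\eps|L| .
\]
So every weak $\eps$-cutting has more than $N/(4C)=T^{2m-1}/(4C)=\Omega(\eps^{-2+1/m})$ hyperplanes.

For $d=2m$, replace every $h\in L$ by $h\times\RR$. A weak cutting of these hyperplanes restricts to a weak cutting of $L$ on a generic slice $x_d=c$.
\end{proof}

\subsection{The halving problem}

Let $\mathcal E$ be a nonempty family of nonempty subsets of $[k]$, and let $\tau$ be the size of its smallest hitting set. Fix a hyperplane $h_0$ with all the stars strictly on one side. For each $j$ and each $e\in\mathcal E$, let
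\[
 S_{j,e}=\{c_j\}\cup\{u_{j,\sigma}:\sigma\in e\}.
\]
Form $P_{j,e}$ by adding to $S_{j,e}$ any $|e|-1$ points strictly on the other side of $h_0$. Thus $|P_{j,e}|=2|e|$ and $|S_{j,e}|=|e|+1$. Consider the halving instance made of all the sets $P_{j,e}$.

\begin{lemma}\label{lem:sim}
This instance has $\opt\leq1+2mkT\tau$. Conversely, a solution of size $t$ yields, in polynomial time, a hitting set of $\mathcal E$ of size at most $Ct/(kT)$.
\end{lemma}
\begin{proof}
Given a hitting set $H$, take $h_0$ and the sets $L_\sigma$, $\sigma\in H$. Every $S_{j,e}$ is split, and is separated from the added points. So no cell contains more than $|e|$ points of $P_{j,e}$.

Given a solution, take the star $j$ provided by \eqref{eq:avg}. Let $H$ be the set of labels of its segments that the solution meets. If $H$ missed some $e\in\mathcal E$, then all of $S_{j,e}$ would lie in one open cell. This is impossible, as $S_{j,e}$ is more than half of $P_{j,e}$.
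\end{proof}

\begin{theorem}\label{thm:gap}
Fix $m\geq2$. For arbitrarily large $\lambda$, there is a halving instance in $\RR^{2m-1}$ with LP value at most $\lambda$ and $\opt=\Omega(\lambda^{2-1/m})$.
\end{theorem}
\begin{proof}
Let $\mathcal E$ consist of all subsets of $[k]$ of size $\lceil k/2\rceil$. Then $\tau>k/2$, and Lemma~\ref{lem:sim} gives $\opt=\Omega(k^2T)=\Omega(T^{2m-1})$. Give weight $1$ to $h_0$, and weight $2/k$ to each hyperplane of $L$. The total weight is at most $\lambda=1+4mT^m$. A bad region either meets $h_0$ or contains some $S_{j,e}$. In the latter case it meets at least $k/2$ hyperplanes of $L$. So the weights are feasible.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\rho$ be nondecreasing. Suppose that halving in $\RR^3$ has a polynomial time $\rho(\opt)$-approximation. Then hitting set on $k$ elements, or equivalently set cover with $k$ sets, has a polynomial time $O(\rho(5k^3))$-approximation.
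\end{theorem}
\begin{proof}
Take $m=2$ and $T=k$. The instance above is computed in polynomial time, and it has $\opt\leq1+4k^2\tau\leq5k^2\tau\leq5k^3$. By Lemma~\ref{lem:sim}, an approximate solution yields a hitting set of size at most $5C\rho(5k^3)\tau$.
\end{proof}

Nelson \cite{Nel07} showed that, for any fixed $c<1/2$, set cover with $k$ sets cannot be approximated within $2^{(\log k)^{1-1/(\log\log k)^c}}$, unless SAT can be decided in the slightly subexponential time specified there. Under his assumption, halving in $\RR^3$ has no polynomial time approximation within $2^{(\log\opt)^{1-\eta}}$, for any fixed $\eta>0$. In particular, it has no approximation ratio polylogarithmic in $\opt$.

\section{Upper bounds for $b$-bit hyperplanes}\label{sec:upper}

Throughout this section, $L$ is a set of $n$ distinct $b$-bit hyperplanes in $\RR^d$. Let $D=d+1$, and let $M$ be as in Lemma~\ref{lem:scales} with $\Phi=2^b$. Our constructions may produce constant functions. These never change sign, and are discarded.

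\subsection{A construction in any dimension}

The idea is to use linear combinations of two input hyperplanes.

\begin{theorem}\label{thm:quadratic}
The set $L$ has a weak $\eps$-cutting of size $O\bigl(d^6(b+\log d)\,\eps^{-2}\log(db/\eps)\bigr)$, where the hidden constant is absolute.
\end{theorem}
\begin{proof}
Let $t=8D^2$. If $\eps n\leq100Dt$, take $L$ itself. Otherwise, let $\Lambda$ be the set of numbers $\pm(1+\frac1{2D})^i$, $i\in\ZZ$, with absolute value in $[\frac1{2M},2M]$. Then $|\Lambda|=O(d^2(b+\log d))$. For every ordered pair $h,h'\in L$, put the functions $h'$ and $h-\lambda h'$, $\lambda\in\Lambda$, into a multiset $\mathcal C$.

Let $B$ be an open convex set, and let $K\subseteq L$ be the set of hyperplanes meeting it. Suppose $|K|>\eps n$. We claim that there are two points of $B$ at which at least a fraction
\[
 \delta=\frac{\eps^2}{2Dt(|\Lambda|+1)}
\]
of $\mathcal C$ has opposite signs. Given the claim, a $\delta$-net of $\mathcal C$ is a weak $\eps$-cutting of the stated size.

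For each $g\in K$, fix a point $x_g\in B\cap g$ that lies on no other hyperplane of $L$. Draw $g_1,\ldots,g_t,h,h'$ independently and uniformly from $K$, and write $x_i=x_{g_i}$. Consider three events.
\begin{itemize}
\item[(i)] The hyperplane $h'$ differs from $g_1,\ldots,g_t,h$. This fails with probability at most $1/(50D)$.
\item[(ii)] The values $h(x_1)$ and $h'(x_1)$ are nonzero, and are within a factor $M$ in absolute value. Apply Lemma~\ref{lem:scales}(A) to evaluation at $x_1$. It splits $K\setminus\{g_1\}$ into at most $D$ groups, so (ii) holds with probability at least $(1-1/|K|)^2/D\geq0.9/D$.
\item[(iii)] Given (i), let $\hat x_g=(1,x_g)/h'(x_g)$. Among the $t+1$ vectors $\hat x_{g_1},\ldots,\hat x_{g_t},\hat x_h$, choose a basis of their span of maximum volume, breaking ties at random. The event is that the last vector is not chosen. By symmetry, it fails with probability at most $D/(t+1)\leq1/(8D)$.
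\end{itemize}
All three hold with probability at least $1/(2D)$. Suppose they do.

By maximality of the volume, $\hat x_h=\sum_{i\in I}c_i\hat x_{g_i}$, with $|I|\leq D$ and $|c_i|\leq1$. Let $\rho_i=h(x_i)/h'(x_i)$. Applying $h'$ and $h$ gives $\sum c_i=1$ and $\sum c_i\rho_i=0$. Hence $\rho_1=\sum c_i(\rho_1-\rho_i)$, and some $i$ has $|\rho_i-\rho_1|\geq|\rho_1|/D$. As $1/M\leq|\rho_1|\leq M$, some $\lambda\in\Lambda$ lies strictly between $\rho_1$ and $\rho_i$. Then $h'$ or $h-\lambda h'$ has opposite signs at $x_1$ and $x_i$.

By averaging, there is a fixed choice of $g_1,\ldots,g_t$ and $i$ for which this happens for at least $|K|^2/(2Dt)$ pairs $(h,h')$. This proves the claim.
\end{proof}

\subsection{Reducing to concurrent hyperplanes}

From here on $d$ is fixed. We use homogeneous coordinates $x_0,\ldots,x_d$, and identify a cell $B$ with the open cone spanned by $\{1\}\times B$.

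\begin{lemma}\label{lem:shift}
There is a set $R_0$ of $O(b\eps^{-1}\log(b/\eps))$ hyperplanes with the following property. For each cell $B$ of its arrangement, there is a nonzero $a\in\RR^{d+1}$ such that all but at most $\eps n/2$ of the hyperplanes of $L$ meeting $B$ vanish at $a$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the multiset of the functionals $h-\kappa2^lx_i$, where $h\in L$, $0\leq i\leq d$, and $\kappa,l$ are integers with $|\kappa|\leq2d$ and $1/(2dM)\leq2^l\leq d2^b$. Then $|\mathcal C|=O(bn)$. Consider the ranges consisting of the functionals that change sign on a given ellipsoid in one of the charts $x_i=1$. Let $R_0$ consist of an $\eps n/(2|\mathcal C|)$-net of $\mathcal C$ for these ranges, together with the hyperplanes $x_i=\pm x_j$, $0\leq i<j\leq d$.

On a cell $B$, one fixed coordinate $x_i$ is largest in absolute value. In the chart $x_i=1$, the cell is an open convex subset of $[-1,1]^d$. By John's theorem \cite{Mat02}, it contains an open ellipsoid $E$, with center $y$, and is contained in the dilate of $E$ by the factor $d$ about $y$. For $h\in L$, let $w_h=\sup_E|h-h(y)|\leq d2^b$. If $h$ meets $B$, then $|h(y)|\leq dw_h$.

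Suppose $h$ meets $B$ and $w_h\geq1/(dM)$. Choose $l$ with $w_h/2<2^l\leq w_h$, and let $\kappa$ be an integer nearest to $h(y)/2^l$. Then $h-\kappa2^lx_i$ belongs to $\mathcal C$ and changes sign on $E$. No member of the net does so. Hence there are at most $\eps n/2$ such $h$.

The other hyperplanes meeting $B$ have $|h(y)|<1/M$. If they spanned the space of all functionals, Cramer's rule would show that every coordinate of $y$ has absolute value less than $1$. But $y_i=1$. So they vanish at a common nonzero vector.
\end{proof}

\begin{theorem}\label{thm:plane}
Every set of $b$-bit lines in the plane has a weak $\eps$-cutting of size $O(b\eps^{-1}\log(b/\eps))$.
\end{theorem}
\begin{proof}
Add to $R_0$ an $\eps/2$-net of $L$ for the ranges consisting of the lines that meet a closed segment. Let $B$ be a cell, and let $a$ be given by Lemma~\ref{lem:shift}. It suffices to find one segment in $B$ that meets all the lines of $L$ that vanish at $a$ and meet $B$.

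If these lines share a point of $B$, take that point. Otherwise, the image of $B$ modulo $a$ is an open wedge of angle at most $180^\circ$. Join a point of $B$ on the first of these lines in the wedge to a point of $B$ on the last.
\end{proof}

\subsection{A better construction in three dimensions}

Modulo a fixed vector $a$, the planes vanishing at $a$ form a planar problem. We treat it as in \cite{HZ22}: oversample, and then split the large faces by vertical walls. The new point is that one wall serves many vectors $a$ at once.

\paragraph{Two known bounds.}
\begin{itemize}
\item[(K1)] Given $p$ points in $\RR^3$ and $J\geq2$, only $O(pJ)$ pairs of them lie together in a closed halfspace containing at most $J$ of the points.
\item[(K2)] In an arrangement of planes through the origin of $\RR^3$, any $I$ cells have in total $O(I^{2/3}p^{2/3}+I+p)$ facets on any $p$ of the planes.
\end{itemize}
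For (K1), perturb the points and sample each with probability $1/J$. Each such pair becomes a $2$-set of the sample with probability $\Omega(J^{-2})$, and a point set in $\RR^3$ has linearly many $2$-sets \cite{CS89}.

For (K2), intersect the arrangement with two generic parallel planes on opposite sides of the origin. In each, the cells lie in at most $I$ faces of the arrangement of the $p$ lines. These faces have $O(I^{2/3}p^{2/3}+I+p)$ edges \cite{CEGSW90}. The graph joining a cell to the edges that contain its facets is planar, which gives (K2).

\paragraph{Runs and walls.}
Let $\alpha$ be a large integer parameter, and let $\delta=\eps/(c\alpha)$ for a sufficiently large constant $c$. Let $R_1$ be a $\delta$-net of $L$ for the ranges
\begin{equation}\label{eq:ranges}
 \{h: h(a)=0,\ h(u)h(v)<0\},\qquad a,u,v\in\RR^4 .
\end{equation}
Its size is at most some $\nu=\Theta(\delta^{-1}\log\delta^{-1})$.

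Fix $e\in\RR^4$ on no plane of $L$, and scale the functionals so that $h(e)=1$. Every $h\in L$ is now a point of a three dimensional affine space. In this space, the functionals vanishing at a vector $a$ not parallel to $e$ form a plane $\Pi_a$.

The planes of $R_1$ vanishing at $a$ cut $\RR^4/a$ into open cones. For such a cone, let $F^+$ and $F^-$ be the sets of its facet planes that are positive and negative on it, respectively. No member of $F^+$ is a convex combination of the others, so $F^+$ is in convex position in $\Pi_a$. The same holds for $F^-$. Split each of these sets, in cyclic order, into blocks of $\alpha$ consecutive vertices, leaving fewer than $\alpha$ over. These blocks are the \emph{runs}.

A run $G$ spans its plane $\Pi_G=\Pi_a$, so there are $\nu^{O(1)}$ runs. The \emph{wall} of a pair $h,h'\in R_1$ is the functional $h-h'$.

\begin{lemma}\label{lem:runs}
If $\alpha\geq40\log\nu$, there is a set of $O(\nu^2\alpha^{-3}\log^5\nu+\nu/\alpha)$ pairs such that every run contains one of them.
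\end{lemma}
\begin{proof}
Let $\mathcal G$ be any family of runs with $|\mathcal G|\geq c'(\nu^2/\alpha^3+\nu/\alpha)$, where $c'$ is a large constant. Let $\gamma$ be the largest fraction of $\mathcal G$ containing one pair. We show that $\gamma=\Omega(\alpha^3/(\nu^2\log^4\nu))$. The lemma follows by choosing pairs greedily until few runs remain, and then choosing one pair from each of those.

\smallskip\noindent\emph{Clustering.}
Below, $G$ is uniform in $\mathcal G$. Every point of $R_1$ has a sign $+$, $0$ or $-$ with respect to $\Pi_G$. The \emph{distance} between two points is the probability that their signs differ.

Sample $t=\lfloor\alpha/(40\log\nu)\rfloor$ runs from $\mathcal G$ independently, and group the points into classes by their $t$ signs. By the union bound, we can fix the sample so that points in the same class are at distance at most $\rho=3t^{-1}\ln\nu=O(\alpha^{-1}\log^2\nu)$. A sign changes at most four times around a convex polygon. So every run meets at most $4t$ classes.

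While some line contains more than half of the remaining points of a class, remove the points on this line from the class. This happens at most $1+\log\nu$ times. Call what remains the \emph{core} of the class. At most one plane contains more than $3/4$ of a core, since two such planes would share more than half of it.

A vertex of a run is \emph{wasted} if it was removed, or if it is the only vertex of the run in its core. A line contains at most two vertices of a run. So a run has at most $4t(2\log\nu+3)\leq\alpha/2$ wasted vertices.

\smallskip\noindent\emph{Flat vertices.}
A vertex of $G$ is \emph{flat} if it lies in a core of which $\Pi_G$ contains more than $3/4$. For a plane $\Pi_a$, let $p_a$ be the total size of the cores of which it contains more than $3/4$. Then $\sum_ap_a\leq\nu$, summing over distinct planes.

Let $I_a$ be the number of runs in $\Pi_a$ with at least $\alpha/4$ flat vertices. These runs give at least $I_a\alpha/4$ facets, of at most $I_a$ cones, on at most $p_a$ planes. By (K2), $I_a=O(p_a^2/\alpha^3+p_a/\alpha)$. Therefore $\sum_aI_a\leq|\mathcal G|/2$.

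For a core $A$, let $f_A$ be the number of vertices of $G$ in $A$ that are neither wasted nor flat. Thus $f_A=0$ or $f_A\geq2$. At least half of the runs have at least $\alpha/4$ such vertices, so
\begin{equation}\label{eq:flags}
 \sum_A\Ex[f_A]\geq\alpha/8 .
\end{equation}

\noindent\emph{The other vertices.}
Fix $A$. Of the two closed halfspaces bounded by $\Pi_G$, take one with fewer points of $A$, and let $j$ be their number. Suppose $f_A>0$. If the most common sign on $A$ is nonzero, then every point of $A$ differs in sign from at least $j$ others. If it is zero, then every point differs from at least $|A|/4$ others. Either way, at least $|A|j/4$ ordered pairs have different signs. The expected number of such pairs is at most $\rho|A|^2$.

For a power of two $J\geq2$, let $E_J$ be the event that $f_A>0$ and $J/2<j\leq J$. By the above, $\Pr[E_J]\leq8\rho|A|/J$. On $E_J$, the run contains at least $f_A^2/4$ of the $O(|A|J)$ pairs counted in (K1). Hence $\Ex[f_A^2\mathbf 1_{E_J}]=O(\gamma|A|J)$. By the Cauchy--Schwarz inequality,
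\[
 \Ex[f_A\mathbf 1_{E_J}]=O(|A|\sqrt{\gamma\rho}).
\]
Summing over $J$ and $A$, and using \eqref{eq:flags}, gives $\alpha=O(\nu\sqrt{\gamma\rho}\,\log\nu)$. This is the claimed bound on $\gamma$.
\end{proof}

\begin{theorem}\label{thm:space}
Every set of $b$-bit planes in $\RR^3$ has a weak $\eps$-cutting of size
\[
O\bigl(\eps^{-3/2}\log^4\eps^{-1}+b\eps^{-1}\log(b/\eps)\bigr).
\]
\end{theorem}
\begin{proof}
We may assume that $r=1/\eps$ is large. Take $\alpha=\lceil\sqrt r\log^3r\rceil$, so that $\nu=\Theta(r^{3/2}\log^4r)$. Let $R_2$ be the set of walls of the pairs from Lemma~\ref{lem:runs}. Then $R=R_0\cup R_1\cup R_2$ has the stated size.

Let $B$ be a cell of the arrangement of $R$. By Lemma~\ref{lem:shift}, it suffices to show that, for every $a\neq0$, at most $\eps n/2$ planes of $L$ vanish at $a$ and meet $B$. We may assume that $a$ is not parallel to $e$, as otherwise no plane of $L$ vanishes at $a$.

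The image of $B$ in $\RR^4/a$ lies in one cone $Z$ of the planes of $R_1$ vanishing at $a$. Let $F^+$ and $F^-$ be its two sets of facet planes. The image of $B$ in $\RR^4/\spn(a,e)\cong\RR^2$ is an open convex cone $\Sigma$, possibly the whole plane.

Which $h\in F^+$ minimizes $h(x)$ depends only on the image of $x$ in $\RR^2$. This divides $\RR^2$ into sectors, one for each $h\in F^+$, in the cyclic order of $F^+$. The wall $h-h'$ has opposite signs on the interiors of the sectors of $h$ and $h'$. As no wall of $R_2$ changes sign on $B$, the cone $\Sigma$ cannot meet all the sectors of a run. The sectors that it meets are consecutive, so there are fewer than $3\alpha$ of them. The same holds for $F^-$, with maxima in place of minima.

Let $Z'$ be the set of points of $\RR^4/a$ that lie over $\Sigma$ and satisfy those inequalities of $Z$ whose sectors meet $\Sigma$. Over $\Sigma$, these inequalities imply the others. So $Z'\subseteq Z$, and $Z'$ contains the image of $B$. The cone $Z'$ has at most $6\alpha+2$ facets, so its closure is generated by $O(\alpha)$ vectors $v_i$.

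Fix $u\in Z'$ on none of the planes of $L$ that vanish at $a$. If such a plane $h$ meets $B$, then $h(u)h(v_i)<0$ for some $i$. No plane of $R_1$ vanishing at $a$ satisfies this inequality, as $Z'\subseteq Z$. Since $R_1$ is a $\delta$-net for the ranges \eqref{eq:ranges}, the number of these planes is $O(\alpha\delta n)$. This is at most $\eps n/2$ when $c$ is large enough.
\end{proof}

\section{Conclusions}

Near-linear weak cuttings do not exist in dimension three or more. For inputs with $O(\log\eps^{-1})$-bit coefficients, the exponent is $1$ in the plane and $3/2$ in $\RR^3$, and it lies between $2-1/\lceil d/2\rceil$ and $2$ in $\RR^d$. The stars behind the lower bound also show that, in $\RR^3$, rounding the halving LP must lose a polynomial factor, and that halving is as hard to approximate as hitting set.

Two questions remain. The first is the exact exponent for each $d\geq4$. The second is whether the dependence on $b$ in Section~\ref{sec:upper} can be removed. By Theorem~\ref{thm:plane}, a polynomially superlinear lower bound in the plane would need lines whose coefficients have polynomially many bits in $1/\eps$.

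\end{document}
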